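# Sign and strength of noise-rectified currents over high topography

Claude

*Autonomous unpublished manuscript*

We study the mean current that random forcing with vorticity spectrum $k^{-y}$ sustains in viscous quasigeostrophic flow, with no closure and no expansion in the topography. For weak noise we prove that its correlation with the topography has the sign of $y+4$ at every height. For $|y|<2$ we prove that the correlation is positive at any Reynolds number, once the topography is high enough. For spatially white forcing, the component of the current along the topography then decreases as the inverse square root of the height, up to logarithms of the cut-off, whereas perturbation theory gives linear growth. The proof rests on an inequality of Clausius type for the refraction of topographic waves.

PACS numbers: 05.40.-a, 47.27.-i, 92.10.-c

A rotating fluid stirred at random over an uneven bottom develops a mean current along the depth contours. Such currents appear in inviscid statistical mechanics [1] and in states of minimum enstrophy [2]. Closure theories describe them under forcing and dissipation [3], and ocean models include them through the "Neptune" parameterization [4]. In simulations their importance depends non-monotonically on the parameters [5].

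Álvarez, Hernández-García and Tintoré [6] interpreted the effect as noise rectification. They eliminated a shell of small scales to second order in the interaction, and found that viscosity then drives the streamfunction towards $g$ times the topography. Their coefficient $g$ is proportional to $y+4$ and independent of the height. The predicted reversal of the current was seen numerically [6,7], and the calculation was extended to bottom friction [8]. This expansion treats both nonlinearity and topography as perturbations. The closures go further, but their errors are not controlled. The rigorous work we know on these currents concerns equilibrium measures of the inviscid, unforced model [9].

In this Letter we bound the counterpart of $g$ in the stationary state of the full nonlinear equation. We prove the sign law of Ref. [6] for topography of any height. We then remove the restriction on the Reynolds number for high topography, where a different dependence on the height emerges.

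We consider the model of Ref. [6] on a periodic square of side $2\pi L$, with viscosity $\nu$, interaction parameter $\lambda$, noise amplitude $D$ and topography $h_0h(\mathbf x)$. Measuring length, time and streamfunction in units of $L$, $L^2/\nu$ and $\nu/\lambda$ gives

$$\partial_t\Delta\psi+P[\psi,\Delta\psi+Ah]=\Delta^2\psi+F. \tag{1}$$

Here $[\cdot,\cdot]$ is the Jacobian, and $P$ keeps the wavevectors $k\in\mathbb Z^2$ with $0<|k|\le N$. The normalized real Fourier modes of $F$ are independent white noises of intensity $2R|k|^{-y}$. The parameter $A=\lambda h_0L^2/\nu$ measures the height, and $R\propto\lambda^2DL^{y+4}/\nu^3$ is a squared Reynolds number. The shape $h=\sum_p\hat h_pe^{ip\cdot\mathbf x}$ is a nonzero real trigonometric polynomial with zero mean and $|p|\le r\le N-1$.

The noise is nondegenerate and the energy is a Lyapunov function. Hence (1) has a unique stationary law, which is attracting and has finite moments [10]. We denote its averages by $\langle\cdot\rangle$, put $\bar\psi=\langle\psi\rangle$, and define

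$$M=A\int\Delta h\,\Delta\bar\psi,\qquad g=\frac{M}{A^2\int(\Delta h)^2}. \tag{2}$$

Thus $g$ is the least-squares coefficient in $\Delta\bar\psi\approx g\,\Delta(Ah)$. If $h$ contains a single wavenumber $|p|$, then $M$ has the sign of the ordinary correlation between $\bar\psi$ and $h$. We also need the energy input and two further scales:

$$\epsilon=R\sum_{0<|k|\le N}|k|^{-y-2},\qquad K=\min(N,A^{1/4}),\qquad B=RK^{2-y}.$$

Our results are the following.

*(I) Fix $h$, $N$ and $y\ne-4$. There are $R_0,c,C>0$ such that, for all $A>0$ and $0<R\le R_0$,*

$$cR\min(A^2,1)\le \operatorname{sgn}(y+4)\,M\le CR\min(A^2,1). \tag{3}$$

*(II) Fix $h$, $-2<y<2$ and $0<a<1/2$. There are $K_0,c,C>0$, independent of $A$, $N$ and $R$, such that for $K\ge K_0$ and all $R>0$,*

$$cB-C\left(\epsilon^2+\epsilon B^{1-a}\right)\le M\le CK^2\left(\epsilon+\epsilon^{3/2}\right). \tag{4}$$

*Moreover, for each test function $\phi=P\phi$,*

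$$\Big|\int\phi\,[\bar\psi,h]\Big|\le C_\phi\,\frac{\epsilon^{1/2}+\epsilon}{A}. \tag{5}$$

Inequality (4) is the main result. To see its content, fix any $R$ and let $A\to\infty$ with $N\ge A^{1/4}$. The error terms are negligible if $\epsilon=o(B^a)$ for some $a<1/2$, and then

$$M\ge cR\,A^{(2-y)/4}>0. \tag{6}$$

For $0<y<2$ this holds for every such $N$. For $y=0$ it holds if $\log N\le A^\delta$ with $\delta<1/4$. For $-2<y<0$ it holds if $N\le A^b$ with $b<(2-y)/(8|y|)$, a threshold that exceeds $1/4$. At $y=0$ the exponents of the two bounds agree:

$$cR\,A^{-3/2}\le g\le C\left[R\log N+(R\log N)^{3/2}\right]A^{-3/2}. \tag{7}$$

The scale $K$ has a simple heuristic meaning. A topographic wave has frequency of order $A/|k|$, and refraction changes its wavenumber at the relative rate $A/k^2$. This matches the viscous rate $k^2$ at $|k|=A^{1/4}$. When $A$ is large, waves at that scale are nearly linear even if the large scales are not.

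We begin the proofs with some exact relations. Give the streamfunctions the scalar product $(\phi,\psi)=\int\nabla\phi\cdot\nabla\psi$, with norm $|\cdot|$, and write $\|\cdot\|_q$ for the $L^q$ norm. With $\Gamma=-\Delta$, Eq. (1) becomes

$$d\psi=\left[(AS-\Gamma)\psi+J(\psi)\right]dt+(2\Gamma U)^{1/2}dW,$$

$$S\psi=\Gamma^{-1}P[\psi,h],\qquad J(\psi)=\Gamma^{-1}P[\psi,\Delta\psi],\qquad U=R\,\Gamma^{-(y+4)/2},$$

where $W$ is a standard Wiener process. The operator $S$ is antisymmetric, and $(\psi,J)=(\Gamma\psi,J)=0$. In the orthonormal basis $e^{ik\cdot\mathbf x}/(2\pi|k|)$,

$$S_{kl}=\frac{(k\times l)\,\hat h_{k-l}}{|k||l|},\qquad |S_{kl}|\le\frac{C}{\max(|k|,|l|)}, \tag{8}$$

and $S_{kl}=0$ for $|k-l|>r$.

The drift of $|\psi|^2$ is $2\epsilon-2|\Gamma^{1/2}\psi|^2$, and its quadratic variation grows at a rate at most $8\epsilon|\psi|^2$. Itô's formula for $|\psi|^{2m}$ therefore gives the usual estimates [11], which do not involve $A$:

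$$\langle|\Gamma^{1/2}\psi|^2\rangle=\epsilon,\qquad \langle|\psi|^2|\Gamma^{1/2}\psi|^2\rangle\le3\epsilon^2,\qquad\langle|\psi|^{2m}\rangle\le(2m-1)!!\,\epsilon^m. \tag{9}$$

The Jacobian conserves $\int(\Delta\psi+Ah)^2$. The budget of this quantity (compare Ref. [12]) reads

$$M=\langle|\Gamma\psi|^2\rangle-\operatorname{Tr}\Gamma^2U. \tag{10}$$

So $M$ is the excess of enstrophy dissipation over enstrophy input.

On matrices we use the Hilbert–Schmidt product $Z\cdot Z'$ and its norm $\|\cdot\|$, and define

$$\mathcal GZ=\Gamma Z+Z\Gamma,\qquad\mathcal SZ=SZ-ZS,\qquad\mathcal L=\mathcal G-A\mathcal S.$$

The map $\mathcal G$ is positive and $\mathcal S$ is antisymmetric, so $\mathcal L^*=\mathcal G+A\mathcal S$. With $G_t=e^{t(AS-\Gamma)}$ one has $\mathcal L^{-1}Z=\int_0^\infty G_tZG_t^Tdt$. Consequently $\mathcal L^{-1}$, and likewise $(\mathcal L^*)^{-1}$, preserves inequalities between symmetric matrices. Note that $\mathcal L1=\mathcal L^*1=2\Gamma$.

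For a function $V$ of $\Gamma$, put

$$\Sigma[V]=\mathcal L^{-1}(2\Gamma V),\qquad M_0[V]=\operatorname{Tr}\Gamma^2(\Sigma[V]-V).$$

For $V\ge0$ these are the covariance and the excess dissipation of linear waves forced with $V$ in place of $U$. Define the symmetric matrix $Y$ by

$$\mathcal L^*(\Gamma+Y)=2\Gamma^2,\quad\text{that is,}\quad\mathcal L^*Y=-A\mathcal S\Gamma. \tag{11}$$

Stationarity gives

$$\mathcal L\langle\psi\psi^T\rangle=2\Gamma U+\langle\psi J^T+J\psi^T\rangle. \tag{12}$$

Taking the product with $\Gamma+Y$ and using (10), we obtain

$$M=M_0[U]+\langle(Y\psi,J(\psi))\rangle,\qquad M_0[U]=\operatorname{Tr}Y\Gamma U. \tag{13}$$

We next determine the sign of $M_0$. As for a harmonic network coupled to heat baths [13], introduce the transmission coefficients

$$T_{kl}=4k^2l^2\int_0^\infty|(G_t)_{kl}|^2dt\ge0.$$

Writing $V_k=V(k^2)$, we have $2k^2\Sigma[V]_{kk}=\sum_lT_{kl}V_l$. Since $\Sigma[1]=1$, the row sums are $\sum_lT_{kl}=2k^2$. Since $\int_0^\infty G_t^T2\Gamma G_t\,dt=1$, the column sums are $\sum_kT_{kl}=2l^2$. Hence $M_0[V]=\frac12\sum_{kl}T_{kl}k^2(V_l-V_k)$.

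The matrix $T$ need not be symmetric. Equality of the row and column sums is enough, as in Nenciu's proof of positive entropy production [14]. For Lipschitz $V$, let $\Phi'(s)=sV'(s)$. Then

$$k^2(V_l-V_k)=\Phi_l-\Phi_k-\int_{k^2}^{l^2}(s-k^2)V'(s)\,ds.$$

The terms in $\Phi$ cancel in the sum, leaving

$$M_0[V]=-\frac12\sum_{kl}T_{kl}\int_{k^2}^{l^2}(s-k^2)V'(s)\,ds. \tag{14}$$

If $V$ is monotone, every term has the sign of $-V'$, whatever the topography.

To make this quantitative, suppose that $V$ is monotone and $|V'|\ge\beta$ on an interval $I$. Take a function $f$ with $|f'|\le\alpha$ on $I$ and $f'=0$ elsewhere. If $\ell$ is the length of the part of $I$ between $k^2$ and $l^2$, the integral in (14) is at least $\beta\ell^2/2$ in modulus, while $|f_k-f_l|\le\alpha\ell$. Therefore

$$|M_0[V]|\ge\frac{\beta}{2\alpha^2}\,Q,\qquad Q=\frac12\sum_{kl}T_{kl}(f_k-f_l)^2. \tag{15}$$

We bound $Q$ by a test-function argument of the kind used for superdiffusion [15]. Regard $f$ as the matrix $f(\Gamma)$, and put $E=\mathcal Sf$ and $Z=f-\Sigma[f]$. Then $\mathcal LZ=-AE$. The sum rules give $Q=f\cdot\mathcal GZ$, and substituting $\mathcal GZ=A\mathcal SZ-AE$ yields

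$$Q=-AE\cdot Z=\mathcal LZ\cdot Z=Z\cdot\mathcal GZ.$$

Also $A\|E\|^2=-E\cdot\mathcal LZ=-E\cdot\mathcal GZ-A\,\mathcal SE\cdot Z$. The Schwarz inequality now gives

$$Q\ge\frac{A^2\|E\|^4}{\left(\|\mathcal G^{1/2}E\|+A\|\mathcal G^{-1/2}\mathcal SE\|\right)^2}. \tag{16}$$

We can now prove (I), in which constants may depend on $N$. Take $V=U$, $I=[1,N^2]$ and $f=\Gamma$. To see that $E\neq0$, choose $p$ with $\hat h_p\ne0$ and a unit lattice vector $l$ not parallel to it. After reversing $l$ if necessary, $|l+p|\ne1$, and so $E_{l+p,l}\ne0$. Equations (14)–(16) give

$$\operatorname{sgn}(y+4)M_0[U]\ge cR\min(A^2,1).$$

By (13), it remains to show that

$$|M_0[U]|\le CR\min(A^2,1),\qquad|\langle(Y\psi,J)\rangle|\le CR^{3/2}\min(A^2,1). \tag{17}$$

For $A\ge1$ this follows from (9), because (11) implies $0\le\Gamma+Y\le N^2$. For $A\le1$, the product of (11) with $Y$ gives $\|Y\|\le CA$. The diagonal of (11) reads $2k^2Y_{kk}=-A(\mathcal SY)_{kk}$, so $Y_{kk}=O(A^2)$. This proves the first bound in (17).

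For the second, let $\psi^0$ be the stationary flow with $A=0$. Its law is translation invariant, so only the diagonal of $Y$ contributes to $\langle(Y\psi^0,J(\psi^0))\rangle$. This average is therefore $O(A^2R^{3/2})$. Now start $\psi$ at $\psi^0(0)$ and drive both flows with the same noise. The difference $\xi=\psi-\psi^0$ satisfies

$$\frac{d|\xi|}{dt}\le(C_1|\psi^0|-1)|\xi|+CA|\psi^0|.$$

The exponential supermartingale associated with $|\psi^0|^2/4\epsilon$, together with (9), gives

$$\Big\langle\exp\int_0^t\frac{|\psi^0|^2}{4\epsilon}\,ds\Big\rangle\le e^{t/2}\big\langle e^{|\psi^0|^2/4\epsilon}\big\rangle\le\sqrt2\,e^{t/2}.$$

Since $6C_1|\psi^0|\le|\psi^0|^2/4\epsilon+36C_1^2\epsilon$, we have for small $R$

$$\Big\langle\exp\Big(6C_1\int_0^t|\psi^0|\,ds\Big)\Big\rangle^{1/6}\le2e^{t/2}.$$

The Gronwall and Hölder inequalities then yield $\langle|\xi|^3\rangle^{1/3}\le CAR^{1/2}$ uniformly in time. As $\|Y\|\le CA$, replacing $\psi^0$ by $\psi$ changes the cubic average by $O(A^2R^{3/2})$. Letting $t\to\infty$ proves (17), and hence (I).

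We turn to (II). From here on, constants are independent of $A$, $N$ and $R$. We first show that the waves have a limited effect above the scale $K$. For a large constant $C_0$, define

$$K_*=\min(N,C_0A^{1/4}),\qquad\Gamma_<=\min(\Gamma,K_*^2),\qquad\Gamma_>=\Gamma-\Gamma_<,$$

$$V_*=\max(\Gamma,K_*^2)^{-(y+4)/2}.$$

We claim that

$$\pm A\mathcal S\Gamma_>\le2\Gamma\Gamma_<,\qquad\pm A\mathcal SV_*\le\Gamma V_*. \tag{18}$$

If $K_*=N$, both commutators vanish. Otherwise use $(\mathcal Sf)_{kl}=S_{kl}(f_l-f_k)$ and take $K_0\ge2r$. The entries vanish unless $|k-l|\le r$ and $|k|,|l|\ge K_*/2$. By (8) they are bounded by $C$ for $\Gamma_>$, and by $CK_*^{-2}(V_{*k}V_{*l})^{1/2}$ for $V_*$. Each row has a bounded number of nonzero entries, so

$$\pm\mathcal S\Gamma_>\le C\Pi,\qquad\pm\mathcal SV_*\le CK_*^{-2}\,\Pi V_*,$$

where $\Pi$ projects on $|k|\ge K_*/2$. On those modes $\Gamma\ge K_*^2/4$ and $\Gamma\Gamma_<\ge K_*^4/16$. Since $A=(K_*/C_0)^4$, a large $C_0$ gives (18).

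By (11) and (18), the matrix $\mathcal L^*(\Gamma_<+Y)=2\Gamma\Gamma_<-A\mathcal S\Gamma_>$ lies between $0$ and $4K_*^2\Gamma$. Hence $0\le\Gamma_<+Y\le2K_*^2$, and

$$|Y\phi|\le CK^2|\phi|\quad\text{for all }\phi. \tag{19}$$

For the nonlinear term we use two standard inequalities. The first follows from two integrations by parts. The second is the Gagliardo–Nirenberg inequality for $v$ of zero mean and $2\le q<\infty$:

$$\Big|\int\phi[\psi,\Delta\psi]\Big|\le C\int|\nabla\nabla\phi||\nabla\psi|^2,\qquad\|v\|_q\le C_q\|v\|_2^{2/q}\|\nabla v\|_2^{1-2/q}. \tag{20}$$

To obtain the upper bound in (4), take the product of (12) with $\Gamma_>$. By (18), $\mathcal L^*\Gamma_>\ge2\Gamma^2-4\Gamma\Gamma_<$. Since $(\Gamma_>\psi,J)=-(\Gamma_<\psi,J)$, we find

$$M\le2K_*^2\epsilon+|\langle(\Gamma_<\psi,J)\rangle|\le CK^2\left(\epsilon+\langle|\psi||\Gamma^{1/2}\psi|^2\rangle\right).$$

The last average is at most $\sqrt3\,\epsilon^{3/2}$ by (9). To obtain (5), average (1) and test it with $\phi$:

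$$A\Big|\int\phi[\bar\psi,h]\Big|\le\|\Delta^2\phi\|_2\,\epsilon^{1/2}+C\|\nabla\nabla\phi\|_\infty\,\epsilon.$$

The lower bound needs a further idea, because the available estimate on the nonlinear term of (13) is too large. We separate a Gaussian part of the flow, as is common for stochastic fluids [16], but let it feel the topography and remove most of its large-scale forcing. For a constant $\kappa\le1/4$, put

$$U_1=R\max(\Gamma,\kappa^2K^2)^{-(y+4)/2}\le U.$$

Write the noise as a sum of independent parts with covariances $2\Gamma U_1$ and $2\Gamma(U-U_1)$. Let $z$ be the stationary linear wave field driven by the first part, and let $w=\psi-z$. By independence of the two noises,

$$\mathcal L\langle zw^T+wz^T\rangle=\langle zJ^T+Jz^T\rangle,$$

where $J=J(\psi)$. Taking the product with $\Gamma+Y$ gives $2\langle(\Gamma z,\Gamma w)\rangle=\langle((\Gamma+Y)z,J)\rangle$. Equation (10) becomes

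$$M=M_0[U_1]-\operatorname{Tr}\Gamma^2(U-U_1)+\langle|\Gamma w|^2\rangle+\langle(\Gamma z,J)\rangle+\langle(Yz,J)\rangle. \tag{21}$$

The third term, which contains the unknown large-scale turbulence, is nonnegative. The last two terms each contain a factor $z$, which we can control.

Consider the first term. The spectrum $U_1$ is nonincreasing, so (15) applies. Take $I=[K^2/16,K^2/4]$ and $f(s)=\chi(s/K^2)$, where $\chi\not\equiv0$ is smooth and supported in $[1/16,1/4]$. We may choose $\alpha=CK^{-2}$ and $\beta=cRK^{-y-6}$.

For large $K_0$, all wavevectors entering $E$ and $\mathcal SE$ lie in $K/8\le|l|\le K$, so the cut-off plays no role. Put $s_p(l)=S_{l+p,l}$, $e_p(l)=E_{l+p,l}$ and $\eta=l/K$. From (8),

$$e_p(l)=-\frac{2\hat h_p}{K^2}\,\frac{(p\times\eta)(p\cdot\eta)}{\eta^2}\,\chi'(\eta^2)+O(K^{-3}).$$

Summing over $l$ as a Riemann sum gives $cK^{-2}\le\|E\|^2\le CK^{-2}$, and thus $\|\mathcal G^{1/2}E\|\le C$. The second commutator is

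$$(\mathcal SE)_{l+q,l}=\sum_{p+p'=q}\Big\{[s_p(l+p')-s_p(l)]\,e_{p'}(l)-[e_{p'}(l+p)-e_{p'}(l)]\,s_p(l)\Big\}.$$

On the annulus, $s_p=O(K^{-1})$ and $e_p=O(K^{-2})$. Each derivative in $l$ gains a factor $K^{-1}$. So $\mathcal SE$ has $O(K^2)$ nonzero entries of size $O(K^{-4})$, and $\|\mathcal G^{-1/2}\mathcal SE\|\le CK^{-4}$. Since $A\ge K^4$, Eq. (16) yields

$$Q\ge\frac{cA^2K^{-4}}{(1+AK^{-4})^2}\ge\frac c4K^4.$$

By (15), $M_0[U_1]\ge2c_1B$, with $c_1>0$ independent of $\kappa$. Because $y<2$, the second term of (21) satisfies

$$\operatorname{Tr}\Gamma^2(U-U_1)\le R\sum_{0<|k|<\kappa K}|k|^{-y}\le C\kappa^{2-y}B.$$

We fix $\kappa$ so that this is at most $c_1B$.

Next we estimate $z$. We have $U_1\le CRV_*$, and (18) gives $\mathcal LV_*\ge\Gamma V_*$. The covariance of $z$ therefore obeys $\Sigma[U_1]\le CRV_*$. Because $y>-2$, we have $\operatorname{Tr}V_*\le CK^{-y-2}$. Together with (19), this gives

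$$\langle|Yz|^2\rangle\le CB,\qquad\sup_{\mathbf x}\langle|\nabla\nabla z(\mathbf x)|^2\rangle\le CR\sum_kk^2V_{*k}\le C\epsilon. \tag{22}$$

Higher moments obey the corresponding bounds, since $z$ is Gaussian. Also $\langle|\Gamma^{1/2}w|^2\rangle\le C\epsilon$, by (9) and (22).

For the fourth term of (21), the identity $\int\Delta z[\psi,\Delta z]=0$ gives

$$|(\Gamma z,J)|=\Big|\int\Delta z[\psi,\Delta w]\Big|\le\tfrac14|\Gamma w|^2+C\|\Delta z\|_4^2\,|\psi||\Gamma^{1/2}\psi|.$$

By (9), (22) and Hölder's inequality, the last product has average at most $C\epsilon^2$.

For the fifth term, note that the velocity associated with $J$ is an orthogonal projection of $-\mathbf u\cdot\nabla\mathbf u$, where $\mathbf u$ is the velocity of $\psi$. With $\theta=(1-2a)/(1-a)\in(0,1)$,

$$|(Yz,J)|\le C|Yz|\left(\|\nabla\psi\|_4\|\nabla\nabla z\|_4+\|\nabla\psi\|_{2/\theta}\|\nabla\nabla w\|_{2/(1-\theta)}\right).$$

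The first product has average at most $C\epsilon B^{1/2}$. By (20), the second is at most

$$C|Yz|\,|\psi|^\theta\left(|\Gamma^{1/2}\psi||\Gamma^{1/2}w|\right)^{1-\theta}|\Gamma w|^\theta.$$

Young's inequality bounds this by

$$\tfrac14|\Gamma w|^2+C|Yz|^{2(1-a)}|\psi|^{2(1-2a)}\left(|\Gamma^{1/2}\psi||\Gamma^{1/2}w|\right)^{2a}.$$

As $2a<1$, Hölder's inequality bounds the average of the last product by $CB^{1-a}\epsilon^{1-2a}\epsilon^{2a}$. Collecting the terms of (21),

$$M\ge c_1B+\tfrac12\langle|\Gamma w|^2\rangle-C\left(\epsilon^2+\epsilon B^{1/2}+\epsilon B^{1-a}\right).$$

Finally $C\epsilon B^{1/2}\le c_1B/2+C'\epsilon^2$. This proves (4) and completes (II).

Two limits connect these results with Ref. [6]. At $y=-4$ the spectrum $U$ is constant and (14) vanishes, in agreement with the absence of currents for thermal noise. For small $A$ one has $T_{kl}=2A^2|S_{kl}|^2/(k^2+l^2)+O(A^3)$ when $k\ne l$, so that

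$$M_0[U]=\frac{A^2}2\sum_{kl}|S_{kl}|^2\,\frac{(k^2-l^2)(U_l-U_k)}{k^2+l^2}+O(A^3).$$

A shell with $|k|\gg r$ then contributes to $g$ an amount proportional to $(y+4)R$ and independent of $A$. This is the dependence found by coarse-graining.

Equation (7) shows that this dependence does not extend to high topography. For white forcing, the component $gA$ of the current decreases as $A^{-1/2}$, up to logarithms of $N$. By (5), each fixed Fourier component of the mean flow across the depth contours is of order $A^{-1}\log N$ at most, and is therefore smaller still.

The results have definite limits. At large $R$ and $y=0$, the lower bound requires $A$ to exceed a power of $R$ slightly above two, times a power of $\log N$. Strong turbulence over low topography is therefore not covered. For $y\le-2$ or $y\ge2$ we have proved the sign only for weak noise. The exponent of the height is determined only at $y=0$, and the shape of the current is not determined.

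In conclusion, the direction of the rectified current can be established without a closure. Topographic waves produce enstrophy when the forced energy per mode decreases with wavenumber, and destroy it when that energy increases. The potential enstrophy budget converts this production into a mean current. Over high topography, the production near the refraction scale outweighs any opposing contribution from the large-scale turbulence. For this model, a topographic stress linear in the height, with a fixed coefficient, overestimates the current over high topography.
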